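\documentclass[doublecol]{epl2}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\mean}[1]{\langle #1 \rangle}
\newcommand{\Prob}{{\cal P}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bC}{\bm{C}}
\newcommand{\bw}{\bm{w}}

\begin{document}
\title{Sharp finite-time bounds on the difference between event-based and time-based current statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Finite-time equivalence of current statistics}
\institute{}

\abstract{
The event-based and time-based statistics of a current are known to agree asymptotically. We determine how much they can differ at finite times, for waiting times that may be heavy-tailed, correlated or aging. For the current through one channel of any finite network, the probability of having reached $k$ events by time $t$ and the probability of counting at least $k$ at time $t$ differ by at most $[4k(1-e^{-A})]^{-1/2}$, where $A$ is the effective affinity. We find the worst waiting times exactly, together with the sharp asymptotic constant. For general currents we prove a bound of the same order in $k$, and show that the ratio of the two probabilities tends to one unless they are exponentially small. The equality of current moments found by Esposito, Lindenberg and Sokolov for a two-level system follows as a special case.
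}

\maketitle

\section{Introduction}

A system held away from equilibrium carries currents, and in a small system these currents fluctuate strongly. Their statistics can be recorded in two ways. An event-based measurement fixes the duration and counts the net number of elementary transfers. A time-based measurement fixes that number and records when it is first reached. Since theory and experiment often supply different ones, it is important to know when one can stand in for the other.

Esposito, Lindenberg and Sokolov~\cite{ELS} posed this as a question of ergodicity. For a two-level system with waiting time densities that decay as $t^{-\alpha-1}$, $0<\alpha\le1$, they found that every moment of the scaled current $k/t^\alpha$ has the same limit in both measurements. Their time-based calculation replaces the net count by its average at a given number of transitions. It therefore does not see trajectories that reach the threshold and then fall back.

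Much more is now known about such limits. Passing from a limit theorem for a process to one for its first-passage times is classical~\cite{Whitt}. The large deviation functions of the two measurements determine each other for one-way counts~\cite{GlynnWhitt,Budini} and for two-way Markovian currents~\cite{SaitoDhar,GH}, and this relation has also been studied with semi-Markov methods~\cite{Liu}. Long-time cumulants were related in Ref.~\cite{Ptaszynski}. Garilli~\cite{Garilli} recently showed that the Fano factor of a single-channel current in a multicyclic Markov network equals the squared coefficient of variation of the times between its records. At finite times there is an approximate formula for the first-passage distribution~\cite{Singh}, and there are exact Laplace-space relations between the counting and first-passage propagators of Markovian systems~\cite{Menczel}.

These results do not bound the error made in exchanging the two measurements at a given threshold. Equal large deviation functions leave subexponential factors undetermined, and the propagator relations require Markovian dynamics and state-resolved information. Here we obtain such bounds, which to our knowledge are the first that hold at all times and for all waiting time distributions, and we show that they are sharp.

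\section{Definitions and main results}

Let $K_t$ be the net number of events up to time $t$, with $K_0=0$, and let $T_k$ be the time at which the count first reaches or exceeds $k>0$. The time-based and event-based measurements give, respectively,
\begin{equation}
F_k(t)=\Prob(T_k\le t),\qquad G_k(t)=\Prob(K_t\ge k).
\end{equation}
We often omit the arguments. The difference
\begin{equation}
\Delta=F-G=\Prob(T_k\le t,\ K_t<k)\ge0
\end{equation}
vanishes for one-way counts. For two-way counts it depends on the waiting times, and with anomalous statistics a single backward step can hold the count below threshold for much of the experiment.

We consider jumps on a finite network, described precisely in the next section. The sequence of jumps is a Markov chain. The collection of waiting times, which we call the \emph{clock}, is independent of this chain and has an arbitrary joint distribution. No moment or scaling assumption is made.

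A \emph{single-channel} current counts the forward minus the backward transitions through one reversible channel. Let $p_{++}$ be the probability that the event following a forward event is again forward, and $p_{--}$ the analogous probability for backward events. We orient the channel so that $p_{++}>p_{--}$ and define
\begin{equation}
A=\ln\frac{p_{++}}{p_{--}},\quad
\theta=\frac{1-p_{++}}{1-p_{--}},\quad
\kappa=k(1-e^{-A}).
\label{params}
\end{equation}
Here $A>0$ is the effective affinity of the channel~\cite{PE,NP,Garilli}, and $\theta<1$ is the long-run ratio of backward to forward events. For these currents $k$ is an integer, and the measurement starts just after a forward event. For other initial conditions the upper bounds hold with $k-1$ in place of $k$ in $\kappa$.

Our first main result is an explicit bound.
\begin{list}{}{}
\item
For a single-channel current on any network, with any clock, and for all $k\ge1$ and $t\ge0$,
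\begin{equation}
\Delta\le\sqrt{\frac{\theta F(1-F)}{\kappa}}\le\frac{1}{2\sqrt{k(1-e^{-A})}}.
\label{main1}
\end{equation}
In addition, for both $u=F$ and $u=1-F$,
\begin{equation}
\Delta\le u\,\big(\sqrt{2\ell}+5\ell\big),\qquad \ell=\frac{\ln(1/u)}{\kappa}.
\label{main1tail}
\end{equation}
\end{list}
Expressions of this kind are read as zero when $u=0$. Equation~(\ref{main1tail}) controls the \emph{relative} error in both tails.

The second result identifies the worst case.
\begin{list}{}{}
\item
For every such network and every $k$, the largest value $D_k$ of $\Delta$ over all clocks and times is attained when each forward event takes one unit of time and all other jumps are instantaneous. It is given exactly by Eq.~(\ref{Dexact}) below, and as $k\to\infty$
\begin{equation}
D_k\sim\sqrt{\frac{\theta}{2\pi k\,(1-e^{-2A})}}.
\label{main2}
\end{equation}
\end{list}
The bound $\frac12\sqrt{\theta/\kappa}$ contained in (\ref{main1}) is thus asymptotically within a factor $\sqrt\pi$ of the truth, at every affinity.

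The third result concerns \emph{general} currents, such as heat or entropy flows, to which all channels may contribute with real weights.
\begin{list}{}{}
\item
For any general current with positive mean increment per jump there is a constant $C$, independent of the clock and of the initial state, such that
\begin{equation}
\Delta\le C\,u\,\sqrt{\frac{\ln(e/u)}{k}}\le\frac{C}{\sqrt k}
\label{main3}
\end{equation}
for all real $k\ge1$, all $t\ge0$, and both $u=F$ and $u=1-G$.
\end{list}
Hence $G/F\to1$ whenever $F\ge e^{-o(k)}$, and $(1-G)/(1-F)\to1$ whenever $1-F\ge e^{-o(k)}$. We shall see that the first range cannot be enlarged to $F\ge e^{-\eta k}$ for any $\eta>0$.

To connect with ergodicity, let $\phi$ be any continuous, strictly increasing and unbounded function with $\phi(0)=1$, for instance $1+t^\alpha$ or $\ln(e+t)$. The scaled current is $I=K_t/\phi(t)$ at fixed time and $I=k/\phi(T_k)$ at fixed count. As in Ref.~\cite{ELS}, a subscript $t$ or $k$ indicates what is fixed. For $0<z\le k$ define $t(z)$ by $\phi(t(z))=k/z$. For single-channel currents we obtain, for all $m>0$,
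\begin{align}
0&\le\mean{I^m}_k-\int_0^k dz\;m z^{m-1}\,\Prob_{t(z)}(I\ge z)\nonumber\\
&\le\sqrt{\theta/\kappa}\;\big(\mean{I^{2m}}_k-\mean{I^m}_k^2\big)^{1/2}.
\label{finiteErg}
\end{align}
The integral is an event-based moment in which each value $z$ is sampled at the time when it corresponds to $k$ events. Equation~(\ref{finiteErg}) is therefore a finite-$k$ form of the ergodic condition
\begin{equation}
\lim_{t\to\infty}\mean{I^m}_t=\lim_{k\to\infty}\mean{I^m}_k,\qquad m=1,2,\dots
\label{Erg}
\end{equation}
We show that (\ref{Erg}) itself holds for both kinds of current, any clock and any $\phi$, provided that in \emph{one} of the two measurements $I$ converges in distribution and all moments of $|I|$ stay bounded.

\section{The model}

The system has finitely many states, joined by finitely many directed channels $e$ into a strongly connected network. Two states may be joined by several channels, for instance one per reservoir. The system leaves its present state through channel $e$ with probability $P_e>0$. We call the resulting Markov chain the \emph{route}, and denote by $\bN(r)$ the vector whose component $N_e(r)$ counts the uses of $e$ in the first $r$ jumps.

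The waiting time that precedes the $l$th use of $e$ is $\tau_{e,l}\in[0,\infty)$. The clock is the array of all $\tau_{e,l}$. We require only that it be independent of the route and that its sum be infinite. The $r$th jump occurs at time $\Theta(\bN(r))$, where
\begin{equation}
\Theta(\bN)=\sum_e\sum_{l=1}^{N_e}\tau_{e,l}.
\end{equation}
Independent $\tau_{e,l}$ with a distribution depending on $e$ give all semi-Markov processes on the network, separable or not, including those of Refs.~\cite{ELS,EL}. Dependence on $l$ describes aging, and correlations of any range are allowed. The clock enters our arguments through
\begin{equation}
f(\bN)=\Prob\big(\Theta(\bN)\le t\big),
\end{equation}
which takes values in $[0,1]$ and is non-increasing in every component.

A current assigns a weight $d_e$ to each channel. The count after $r$ jumps is $X_r=\sum_e d_eN_e(r)$, and $K_t$ is its value after the last jump made at or before $t$. If $\sigma$ is the first $r$ with $X_r\ge k$, then $T_k=\Theta(\bN(\sigma))$ and $F=\mean{f(\bN(\sigma))}$. For a general current we assume that every channel has a reverse of opposite weight, and that $\lim_{r\to\infty}X_r/r>0$.

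For a single-channel current the only nonzero weights are $+1$ on a channel $e_+$ from a state $0$ to a state $1$, and $-1$ on its reverse $e_-$. The other channels need not be reversible, but we assume that they still connect the network strongly. The route starts in $1$, and we cut it into alternating \emph{legs}. A down leg runs from $1$ until the first arrival at $0$, and an up leg from $0$ until the first arrival at $1$. A leg can contain an event only as its last jump, in which case we call it \emph{counted}. The legs are independent. Let $x$ be the probability that an up leg ends with $e_+$, and $y$ the probability that a down leg ends with $e_-$. Summing over uncounted legs gives
\begin{equation}
p_{++}=\frac{x(1-y)}{x+y-xy},\qquad p_{--}=\frac{y(1-x)}{x+y-xy},
\end{equation}
so that $0<y<x<1$ and
\begin{equation}
e^{A}=\frac{x(1-y)}{y(1-x)},\quad \theta=\frac yx,\quad \kappa=\frac{k(x-y)}{x(1-y)}.
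\label{xy}
\end{equation}

In the two-level system of Ref.~\cite{ELS} every leg is a single jump. For the current from the left reservoir, $x=P_{10}^{\rm L}$ and $y=P_{01}^{\rm L}$, and the thermodynamic conditions imposed there give $A=(\mu_{\rm L}-\mu_{\rm R})/k_BT$. Close to equilibrium $\kappa\simeq kA$ is then the entropy, in units of $k_B$, produced by transferring $k$ particles.

\section{Current statistics}

We first derive an exact relation between the two measurements for single-channel currents, and deduce (\ref{main1}), (\ref{main1tail}) and (\ref{main2}) from it. We then treat general currents and the moments. We write $\mean{Y;E}$ for the average of $Y$ times the indicator of the event $E$.

\subsection{An exact identity}
Call a down leg together with the following up leg a \emph{cycle}. The cycles are independent and identically distributed. Cycle $l$ contains $a_l\in\{0,1\}$ forward and $b_l\in\{0,1\}$ backward events, which are independent with means $x$ and $y$. After $j$ cycles let $Y_j=\sum_{l\le j}(a_l-b_l)$ be the count and $\bC_j$ the vector of channel uses. Since the count increases only at the end of a cycle, the first passage occurs at the end of cycle
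\begin{equation}
n=\min\{j:Y_j=k\}.
\end{equation}
Let $a$ and $b=a-k$ be the numbers of forward and backward events up to then. Wald's identity~\cite{Gut} gives $\mean n=k/(x-y)$.

We use the cycle lemma~\cite{DM,Pitman}: if $j$ integers, none larger than $1$, sum to $k\ge1$, then exactly $k$ of their $j$ cyclic shifts have partial sums that first reach $k$ at the last step. Shifting the cycles changes neither their joint distribution nor $\bC_j$. Thus for any function $h\ge0$
\begin{equation}
\mean{h(\bC_j);Y_j=k}=\frac jk\,\mean{h(\bC_j);n=j}.
\label{cycle}
\end{equation}

The indicator of $K_t\ge k$ is the number of steps $k-1\to k$ made by time $t$, minus the number of steps $k\to k-1$. Cycle $j$ contains a step of the first kind if and only if $Y_j=k$ and $a_j=1$. By exchangeability of the cycles we may replace $a_j$ by $(a_1+\dots+a_j)/j$ in the average, and (\ref{cycle}) gives for the mean number of such steps
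\begin{equation}
\sum_j\mean{a_jf(\bC_j);Y_j=k}=\frac1k\mean{a;T_k\le t}.
\end{equation}
Cycle $j+1$ contains a step of the second kind if and only if $Y_j=k$ and $b_{j+1}=1$. Let $f^-(\bN)$ be the probability that an independent down leg, with channel uses $\bN'$, is counted and satisfies $\Theta(\bN+\bN')\le t$. The mean number of these steps is
\begin{equation}
\sum_j\mean{f^-(\bC_j);Y_j=k}=\frac1k\mean{n;T_k^-\le t}.
\end{equation}
Here $T_k^-$ is the time at which the leg following the first passage ends if that leg is counted, and $T_k^-=\infty$ otherwise. Both means are finite since $a\le n$. Subtracting,
\begin{equation}
k\,G_k(t)=\mean{a;T_k\le t}-\mean{n;T_k^-\le t}.
\label{identity}
\end{equation}
This gives the event-based distribution in terms of time-based quantities for every clock. It is a counterpart of the classical relations between passage and occupation probabilities of processes that do not skip levels~\cite{Kendall,DaleyServi}.

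\subsection{Explicit bounds}
The event $T_k^-\le t$ requires that $T_k\le t$ and that the next leg be counted. The latter has probability $y$, independently of $n$ and $T_k$. The last term of (\ref{identity}) is therefore at most $y\mean{n;T_k\le t}$, and
\begin{equation}
\Delta\le\mean{Z;T_k\le t},\qquad Z=\frac{yn-b}{k}.
\label{key}
\end{equation}
The distribution of $Z$ does not involve the clock. To find its moments, introduce the stopped sums of centered variables
\begin{equation}
M_1=b-yn=-kZ,\qquad M_2=a-xn.
\end{equation}
By Wald's identities they have zero mean, are uncorrelated, and have variances $y(1-y)\mean n$ and $x(1-x)\mean n$. With (\ref{xy}),
\begin{equation}
\mean Z=0,\qquad \mean{Z^2}=\frac{y(1-y)}{k(x-y)}=\frac\theta\kappa.
\label{Zmom}
\end{equation}
The right hand side of (\ref{key}) is thus the covariance of $Z$ with an indicator of variance $F(1-F)$. The Cauchy--Schwarz inequality gives (\ref{main1}).

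Next let $E$ be the event $T_k\le t$ or its complement, and $u$ its probability. In either case $\Delta\le|\mean{Z;E}|$, so we may assume $u>0$. The increments of $M_1$ and $M_2$ are bounded by $1$ in modulus and have variance at most $s=x(1-y)$. Bernstein's bound on their generating functions~\cite{BLM} and optional stopping for nonnegative supermartingales give, for $|\lambda|<3$,
\begin{equation}
\Big\langle\exp\Big[\lambda M_i-\frac{ns\lambda^2}{2(1-|\lambda|/3)}\Big]\Big\rangle\le1.
\end{equation}
Let a bar denote the average conditioned on $E$. By Jensen's inequality the conditional average of the exponent is at most $\Lambda=\ln(1/u)$. Optimizing over $\lambda$,
\begin{equation}
|\bar M_i|\le\sqrt{2s\bar n\Lambda}+\Lambda/3.
\end{equation}
Put $\rho=\max_i|\bar M_i|/k$, so that $\Delta\le u\rho$. Since $(x-y)n=k+M_1-M_2$ and $s=k(x-y)/\kappa$, we have $s\bar n\le k^2(1+2\rho)/\kappa$. Using also $\kappa\le k$,
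\begin{equation}
\rho\le\sqrt{2\ell(1+2\rho)}+\ell/3.
\end{equation}
Either $\rho\le\ell/3$, or squaring gives $\rho^2\le2\ell+5\ell\rho$. In both cases $\rho\le\sqrt{2\ell}+5\ell$, which is (\ref{main1tail}).

For another initial condition and $k\ge2$, condition on the route until the count first equals $1$. The system is then in state $1$, with some vector of uses $\bN_0$. The derivation applies to the rest of the route, with threshold $k-1$ and with $\Theta(\bN_0+\cdot)$ in place of $\Theta$. Averaging gives (\ref{key}) with $Z$ formed from that part of the route, and the bounds follow as before.

\subsection{The worst clock}
Condition on which legs are counted. This fixes $n$, $a$ and $b$. The legs remain independent, each with a distribution that depends only on its direction and on whether it is counted. Put $a'=n-a$. Up to the first passage there are $k+b$ counted and $a'$ uncounted up legs, and $b$ counted and $k+a'$ uncounted down legs. The conditional probability of $T_k\le t$ is therefore a function $g(b,a')$. It is non-increasing in both arguments, because adding legs cannot decrease $\Theta$. On the other hand,
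\begin{equation}
kZ=y(k+a')-(1-y)b
\end{equation}
increases with $a'$ and decreases with $b$.

Let $a_*(b)$ be the least integer $a'\ge0$ for which $Z\ge0$. It is non-decreasing in $b$, so $g_*(b)=g(b,a_*(b))$ is non-increasing. If $a'\ge a_*(b)$, then $Z\ge0$ and $g\le g_*$. Otherwise $Z<0$ and $g\ge g_*$. In both cases $Zg\le Zg_*$. Using (\ref{key}) and $\mean Z=0$,
\begin{equation}
\Delta\le\sum_{m\ge0}\big[g_*(m)-g_*(m+1)\big]\,\mean{Z;b\le m}.
\label{mixture}
\end{equation}
The coefficients are nonnegative and sum to at most one.

Now take the clock with $\tau_{e_+,l}=1$ and all other waiting times zero. Then $T_k=k+b$, and (\ref{key}) is an equality because down legs take no time. For this clock $\Delta=\mean{Z;b\le m}$ at $t=k+m$. These numbers are nonnegative and tend to zero as $m\to\infty$, so (\ref{mixture}) shows that their maximum is $D_k$. Equation~(\ref{cycle}) makes it explicit:
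\begin{equation}
D_k=\max_{m\ge0}\sum_{b=0}^m\sum_{j\ge k+b}\Big(y-\frac bj\Big)B^{j,x}_{k+b}\,B^{j,y}_{b},
\label{Dexact}
\end{equation}
where $B^{j,x}_i=\binom ji x^i(1-x)^{j-i}$. Clocks with strictly positive waiting times come arbitrarily close to this value: replace the zeros by a small constant and take $t=k+m+\frac12$.

To evaluate $D_k$ at large $k$, note that $(b,M_1)$ is a sum of $k$ independent and identically distributed vectors, one for each new record of the count. From
\begin{equation}
(x-y)\,b=yk+xM_1-yM_2
\end{equation}
we see that $b$ has finite variance, and that its correlation coefficient with $Z$ is $-r_0$, where $r_0>0$ and
\begin{equation}
r_0^2=\frac{x^2y(1-y)}{x^2y(1-y)+y^2x(1-x)}=\frac1{1+e^{-A}}.
\end{equation}
Let $U$ and $V$ be $Z$ and $b$ standardized to zero mean and unit variance. They converge jointly to a Gaussian pair, and $U$ is uniformly integrable because $\mean{U^2}=1$. For any sequence $v_k\to v\in[-\infty,\infty]$ it follows that
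\begin{equation}
\mean{U;V\le v_k}\to\frac{r_0}{\sqrt{2\pi}}\,e^{-v^2/2}.
\end{equation}
Hence $D_k/\sqrt{\theta/\kappa}\to r_0/\sqrt{2\pi}$, which is (\ref{main2}).

The order $k^{-1/2}$ is not peculiar to this clock. In a Markovian network, $T_k$ falls with probability at least $1/2$ in a window of width $O(\sqrt k)$. With a fixed positive probability the count then stays below $k$ throughout $[T_k+1,T_k+2]$. The integral of $\Delta$ over a window of width $O(\sqrt k)$ is thus bounded below, and $\sup_t\Delta$ is of order $k^{-1/2}$.

The worst clock also shows where the relative equivalence ends. Fix $\eta>0$ and let $H(m)=\Prob(b\le m)=F_k(k+m)$. Let $m_0$ be the least $m$ with $H(m)\ge e^{-\eta k}$, and let $m_1=\lceil2\mean b\rceil=O(k)$, so that $H(m_1)\ge1/2$. For large $k$,
\begin{equation}
\prod_{m=m_0}^{m_1}\frac{H(m-1)}{H(m)}\le2e^{-\eta k}.
\end{equation}
One of the $O(k)$ factors is then at most $1-\delta$, with $\delta>0$ independent of $k$. At the corresponding time $F\ge e^{-\eta k}$, while $\Delta\ge y\,\Prob(b=m)\ge y\delta F$. Thus $G/F$ does not tend to one.

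\subsection{General currents}
When several channels contribute, the cycle lemma is no longer available. We show instead that the route up to the first passage contains a broadly distributed number of loops that carry no current, so that a few additional jumps are hard to detect. The idea is related to the bounds for monotone events in Refs.~\cite{Erdos,Talagrand}. Below, $C$ and $c$ are positive constants that depend only on the $P_e$ and $d_e$ and may change from line to line. We use the standard large deviation estimate for a finite irreducible chain with positive drift~\cite{DZ}: from any initial state,
\begin{equation}
\Prob(X_r\le0)\le Ce^{-cr}.
\label{LD}
\end{equation}

Take a closed walk that uses every channel and follow it by its reverse. The total weight is zero. Start this loop at a point where its partial sums are largest, and call the state there $o$. We obtain a loop $\gamma$ whose partial sums are never positive, and whose vector of uses $\bw$ has all components at least one.

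Write $\bN=\bN(\sigma)$, and let $L\ge0$ be the least integer such that $X_r\ge k$ for all $r\ge\sigma+L$. By (\ref{LD}) and the strong Markov property, the probability of $L>l$ given the route up to $\sigma$ is at most $Ce^{-c_0l}$ for some $c_0>0$. If jump $\sigma+L$ has occurred by time $t$, then $K_t\ge k$. Since $\bN(\sigma+L)\le\bN+L\bw$ componentwise, $G\ge\mean{f(\bN+L\bw)}$. Telescoping gives
\begin{equation}
\Delta\le C\sum_{l\ge0}e^{-c_0l}(f_l-f_{l+1}),\quad f_l=\mean{f(\bN+l\bw)}.
\label{telescope}
\end{equation}

It remains to estimate the effect of a shift by $\bw$. Suppose that $\gamma$ consists of $\nu$ excursions from $o$. After the first visit to $o$, group the excursions of the route into blocks of $\nu$. The blocks are independent and identically distributed. Each equals $\gamma$ with a probability $q>0$, and $q<1$ because the drift is positive. Delete all blocks equal to $\gamma$ to obtain a \emph{reduced} route. The numbers of blocks deleted in front of the successive remaining blocks are independent geometric variables, independent of the reduced route.

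A copy of $\gamma$ does not change the later counts and cannot contain the first passage. Hence
\begin{equation}
\bN=\bN_{\rm red}+S\bw,
\end{equation}
where $\bN_{\rm red}$ is the vector of uses at the first passage of the reduced route. Let this passage occur in block $R$ of that route, with $R=0$ if it precedes the blocks. Given the reduced route, $S$ is a sum of $R$ geometric variables, so for $R\ge1$
\begin{equation}
\Prob(S=i)=\binom{i+R-1}{i}q^i(1-q)^R.
\label{negbin}
\end{equation}
The initial piece and the reduced blocks have lengths with exponential tails, and at least $k/\max_e|d_e|$ jumps are needed to reach $k$. By Chernoff's bound there is a $c_1>0$ such that $R\ge2+c_1k$, except on an event of probability at most $Ce^{-ck}$.

Outside that event, (\ref{negbin}) shows that replacing $S$ by $S+1$ amounts to multiplying the probabilities by $1+W$, where
\begin{equation}
W=\frac{S}{q(S+R-1)}-1=\frac{(1-q)S-q(R-1)}{q(S+R-1)}.
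\end{equation}
Set $W=0$ on the exceptional event. Elsewhere $|W|\le1/q$ and $|W|\le C(|S-\bar S|+1)/R$, where $\bar S=qR/(1-q)$ is the conditional mean of $S$. Chernoff's bound for sums of geometric variables, which is needed only for bounded $\epsilon$, gives
\begin{equation}
\Prob(|W|>\epsilon)\le Ce^{-ck\epsilon^2}\qquad\mbox{for all }\epsilon>0.
\end{equation}
For $k^{-1/2}\le\epsilon\le1$, integrating this tail bounds $\mean{|W|;|W|>\epsilon}$ by $C\epsilon e^{-ck\epsilon^2}$. The exceptional probability obeys a bound of the same form. For every function $h$ with values in $[0,1]$ we thus obtain
\begin{equation}
|\mean{h(\bN+\bw)-h(\bN)}|\le\epsilon\big[\mean{h(\bN)}+Ce^{-ck\epsilon^2}\big].
\label{shift}
\end{equation}

Let $u=F$ or $u=1-G$. In both cases $\Delta\le u$, so we may assume $u>0$. Choose $\epsilon=C_1\sqrt{\ln(e/u)/k}$, with the constant $C_1\ge1$ so large that the term $Ce^{-ck\epsilon^2}$ in (\ref{shift}) is at most $u$. Put $\epsilon_0=\min(1,c_0/2)$. If $\epsilon>\epsilon_0$, then $\Delta\le u\epsilon/\epsilon_0$ and we are done.

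Otherwise let $h_l=f_l$ if $u=F$, and $h_l=1-f_l$ if $u=1-G$. In both cases $h_0\le u$. Applying (\ref{shift}) to $f(\cdot+l\bw)$ or to its complement gives $|h_{l+1}-h_l|\le\epsilon(h_l+u)$. By induction $h_l+u\le2u(1+\epsilon)^l$, and so
\begin{equation}
f_l-f_{l+1}\le2u\epsilon\,e^{c_0l/2}.
\end{equation}
Inserting this in (\ref{telescope}) yields $\Delta\le Cu\epsilon$. Since $u\sqrt{\ln(e/u)}\le1$, this proves (\ref{main3}).

\subsection{The moments}
For $0<z\le k$ the definitions give
\begin{align}
\Prob_k(I\ge z)&=F_k(t(z)),\nonumber\\
\Prob_{t(z)}(I\ge z)&=G_k(t(z)).
\label{dictionary}
\end{align}
Multiply (\ref{key}) at $t=t(z)$ by $mz^{m-1}$ and integrate over $z$. The right hand side becomes $\mean{ZI^m}_k$, and (\ref{Zmom}) with the Cauchy--Schwarz inequality gives (\ref{finiteErg}).

To prove (\ref{Erg}) we let $k$ be real, which for a single-channel current means using the threshold $\lceil k\rceil$. At fixed $z>0$, the limits $k\to\infty$ and $t(z)\to\infty$ are the same, and the two probabilities in (\ref{dictionary}) differ by $O(k^{-1/2})$. Moreover $K_t\ge\min_rX_r$, which has an exponential tail by (\ref{LD}). The negative part of $K_t/\phi(t)$ therefore vanishes with all its moments. Thus $I$ converges in distribution in one measurement if and only if it does in the other, and the limits agree. Without the error estimate, this step is a form of the classical inverse relation~\cite{Whitt}.

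It remains to transfer the boundedness of the moments. For $z\ge1$ and any $t$, the inequality $G\le F$ at threshold $z\phi(t)$ gives
\begin{equation}
\Prob_t(I\ge z)\le z^{-m}\sup_{k\ge1}\mean{I^m}_k.
\end{equation}
Conversely, choose $k_0$ so that $\min_rX_r\ge-k_0$ with probability at least $1/2$ from every initial state. The strong Markov property of the route at $\sigma$ gives $F_k(t)\le2G_{k-k_0}(t)$. For $k>2k_0$, Eq.~(\ref{dictionary}) then implies
\begin{equation}
\Prob_k(I\ge z)\le2\,(2/z)^m\sup_{t\ge0}\mean{|I|^m}_t.
\end{equation}
Since $m$ is arbitrary, bounded moments in one measurement imply uniform integrability of every power of $I$ in both. This proves (\ref{Erg}).

In the two-level system with $\phi=1+t^\alpha$, the event-based moments converge to those of a Mittag-Leffler distribution~\cite{ELS,EL}, which is determined by its moments. Our hypotheses hold, and we recover the result of Ref.~\cite{ELS} for the actual first-passage time. The added $1$ in $\phi$ only excludes divergences at short times. It can be dropped for independent waiting times with densities bounded by $\psi_{\max}$, since then $\Prob(T_k\le t)\le(\psi_{\max}t)^k/k!$ and bounded values of $T_k$ do not contribute to the limit.

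\section{Conclusions}

We have compared event-based and time-based current statistics at finite times, without moment, scaling or renewal assumptions on the waiting times. For a single-channel current the two are linked by the exact identity (\ref{identity}). Their difference is bounded in terms of the threshold and the effective affinity alone, and the affinity can be read off from the order of the observed events. Neither the hidden part of the network nor the waiting times need to be known. The largest possible difference is (\ref{Dexact}), with asymptotic value (\ref{main2}).

For general currents the difference is again at most of order $k^{-1/2}$, and the two statistics agree in ratio until the probabilities become exponentially small. In that case we have not determined the best constant. Our arguments also leave aside currents of zero mean, thresholds opposite to the mean flow, and systems in which the elapsed time feeds back on the transition probabilities.

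\end{document}
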